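\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Kinf}{\mathbb{K}_{\infty}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[A Riemann Hypothesis for Drinfeld Modules]{A Riemann Hypothesis for $L$-series of Drinfeld Modules of Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

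\subjclass[2020]{Primary 11M38; Secondary 11G09, 11R58}

\begin{abstract}
Let $p$ be an odd prime and let $r\geq 2$ be prime to $p$. We prove a Riemann hypothesis for the dual Goss $L$-series of a positive proportion of the Drinfeld modules of rank $r$ over $\FF_p[\theta]$: at every $p$-adic exponent other than $-1$, all but finitely many zeros are simple and lie in one explicit finite extension of $\FF_p((1/\theta))$. When $p>r$, these series satisfy Goss's finiteness conjecture at $\infty$ for every exponent. We also determine the valuations of all but finitely many zeros, and we treat the Pellarin $L$-series of these Drinfeld modules in any number of variables.
\end{abstract}

\keywords{Drinfeld modules, Goss $L$-series, Pellarin $L$-series, Riemann hypothesis, Newton polygons}

\maketitle

\section{Introduction}

Fix a power $q$ of a prime $p$. Put $A:=\FF_q[\theta]$, $K:=\FF_q(\theta)$, $\pi:=1/\theta$ and $\Kinf:=\FF_q((\pi))$. The valuation on $\Kinf$, and on any complete extension $\LL$ of it, is written $\ord$ and satisfies $\ord(\pi)=1$. We write $A_+$ for the monic polynomials and $A_{+,d}$ for those of degree $d$. For $a\in A_{+,d}$, put $\langle a\rangle:=\pi^d a$. Finally, put $[i]:=(q^i-1)/(q-1)$ for $i\geq 0$.

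Let $\phi$ be the Drinfeld module of rank $r\geq 2$ given by
\begin{equation}\label{phi}
\phi_\theta=\theta+g_1\tau+\dots+g_r\tau^r,\qquad g_i\in A,\quad \Delta:=g_r\neq 0,
\end{equation}
and let $\mu\colon A_+\to A$ be the multiplicative function of coefficients of its dual Goss $L$-series (see \S2.1). In \cite{Gezmis}, Gezmi\c{s} introduced the series
\begin{equation}\label{Lseries}
L(\phi^\vee,z_1,\dots,z_n;x,y)=\sum_{d\geq 0}x^{-d}\sum_{a\in A_{+,d}}\mu(a)a(z_1)\cdots a(z_n)\langle a\rangle^y ,
\end{equation}
where $y\in\ZZ_p$. He showed that it is entire and that its value at $(x,y)=(\theta,-1)$ is a Taelman $L$-value. For $n=0$ it is the dual Goss $L$-series $L(\phi^\vee;x,y)$ itself. His paper closes with the problem of locating the zeros of \eqref{Lseries} in higher rank, where no usable formula for $\mu$ is known.

This is the problem of the Riemann hypothesis in characteristic $p$. For the zeta function of $A$ and any fixed $y$, the zeros in $x$ are simple and lie in $\Kinf$. This is due to Wan \cite{Wan} for $q=p$ (see also Diaz-Vargas \cite{DV}) and to Sheats \cite{Sheats} in general. Goss then conjectured \cite[Conj.~4]{Goss} that for any $L$-series coming from a Drinfeld module or a $t$-module, and for any $y$, the maximal separable subextension of the field generated by the zeros is finite over $\Kinf$. He also conjectured that almost all zeros are simple. Later, B\"ockle \cite{Bockle} treated the zeta function of an elliptic curve over $\FF_2$, and Kramer-Miller and Upton \cite{KMU} found the Newton polygons of the zeta functions of all ordinary curves. Luo and Hu \cite{LuoHu} studied the zeros of Pellarin's $L$-series in the other variable. All of this work concerns objects of rank one, and we know of no published counterpart for Drinfeld modules of higher rank.

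Our main result is the following. When $p\nmid r$, we let $\zeta$ be a primitive $r(q-1)$-th root of unity.

\begin{theorem}\label{main}
Let $q=p$ be odd and let $r\geq 2$ be prime to $p$. As $h\to\infty$, a proportion bounded away from $0$ of the Drinfeld modules \eqref{phi} with $\deg g_i\leq h(p^i-1)$ for all $i$ have the following properties.
\begin{itemize}
\item[(a)] For every $y\in\ZZ_p\setminus\{-1\}$, all but finitely many zeros of $L(\phi^\vee;x,y)$ are simple and lie in $\Kinf(\zeta,\theta^{1/r})$.
\item[(b)] If $p>r$, then for every $y\in\ZZ_p$ the zeros of $L(\phi^\vee;x,y)$ generate a finite extension of $\Kinf$.
\end{itemize}
\end{theorem}

The Drinfeld modules in question are explicit. For an integer $c\geq 1$, let $\cD(r,c)$ be the set of all $\phi$ with
\begin{equation}\label{family}
\deg g_i\leq c[i]-i+1\quad(1\leq i<r),\qquad \deg\Delta=N:=c[r]-r+1 .
\end{equation}
In \S2.3 we attach to $\Delta$ and to each $n\geq0$ a \emph{Hasse polynomial} $H_n\in\FF_q[z_1,\dots,z_n]$. The constant $H_0$ is a determinant whose entries are coefficients of $\Delta$. We call $\phi\in\cD(r,c)$ \emph{ordinary} if $H_0\neq 0$ and $\theta^q-\theta$ does not divide $g_1$. This condition does not involve $y$.

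Given $y\in\ZZ_p$, write
\[
w:=y+1=\sum_{e\geq 0}w_eq^e,\qquad 0\leq w_e<q .
\]
We call $y$ \emph{admissible} if infinitely many $w_e$ are nonzero and all $w_e$ are less than $p$. If $y\in\ZZ_{\geq 0}$, then \eqref{Lseries} is a polynomial in $x^{-1}$. If $q=p$, then every other $y$ except $-1$ is admissible. List the powers $q^e$ in increasing order, with $q^e$ repeated $w_e$ times. Let $S(s)$ be the sum of the first $s$ terms of the list, with $S(s)=0$ for $s\leq 0$, and put
\begin{equation}\label{sigma}
\sigma(m):=\sum_{i=0}^{r-1}S\big((q-1)(m-i)+1-c-n\big).
\end{equation}

\begin{theorem}\label{zeros}
Let $\phi\in\cD(r,c)$, and suppose that $\theta^q-\theta$ does not divide $g_1$. Let $z_1,\dots,z_n\in\LL$ satisfy $\ord z_i\geq 0$ and $\ord H_n(z_1,\dots,z_n)=0$. Let $y$ be admissible. Then for every sufficiently large $m$, the series \eqref{Lseries} has exactly $r$ zeros $x$, counted with multiplicity, such that
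\[
\ord x=\frac{\sigma(m)}{r}-1,
\]
and these account for all but finitely many zeros. They have degree at most $r$ over $\LL$. If $p\nmid r$, then they are simple and lie in $\LL(\zeta,\theta^{1/r})$.
\end{theorem}

We show in Lemma \ref{hasse} that $H_0\neq0$ forces $H_n\neq0$ for all $n$. Taking the $z_i$ to be independent variables, we obtain an answer to Gezmi\c{s}'s problem for ordinary Drinfeld modules.

\begin{corollary}\label{tate}
Let $\phi\in\cD(r,c)$ be ordinary. For every $n\geq 0$ and every admissible $y$, the conclusions of Theorem \ref{zeros} hold over the completion $\LL$ of $\Kinf(z_1,\dots,z_n)$ for the Gauss norm. They also hold for the Dirichlet twists given by the points of $\overline{\FF}_q^{\,n}$ outside a hypersurface that does not depend on $y$.
\end{corollary}

When $q$ is large, most members of our families are ordinary, however large their degrees are.

\begin{theorem}\label{density}
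Let $q\geq 3$ and $h\geq q$. The proportion of ordinary Drinfeld modules in $\cD(r,h(q-1))$ is at least
\[
\Big(1-\frac{q+2}{q(q-1)}\Big)\big(1-q^{-q}\big).
\]
\end{theorem}

Our proof makes no attempt to evaluate $\mu$. As in \cite{TW}, \cite{KMU} and \cite{CG}, we use a trace formula to write the $L$-series as a determinant. As in \cite{Wan} and \cite{KMU}, we then look for terms of least valuation. Two difficulties appear in higher rank. First, the operator has a pole at $\theta$. We remove it with a rational function built from the coefficients of the logarithm of $\phi$. Second, the operator has order $r$, so its entries are sums over paths of length up to $r$, and paths of equal valuation may cancel. The degrees in \eqref{family} are chosen to prevent this: away from finitely many low levels, the only optimal paths are those that climb by one level at each step (Lemma \ref{potential}). The low levels contribute the Hasse polynomial.

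The paper is organized as follows. In \S2 we recall the trace formula and define the Hasse polynomials. In \S3 we derive the determinant formula. In \S4 we compute the Newton polygon, prove Theorem \ref{zeros}, and treat $y=-1$. In \S5 we prove Theorems \ref{density} and \ref{main}.

\section{Notations and Preliminaries}

Throughout, $\phi\in\cD(r,c)$, and $z_1,\dots,z_n\in\LL$ have nonnegative valuation. Let $u$ be a new variable. For a Laurent series $F$ in $1/u$, we write $[u^k]F$ for the coefficient of $u^k$, and $F^+$ for the sum of the terms with $k\geq1$. Inside an expression in $u$, the symbols $g_i$ and $\Delta$ stand for $g_i(u)$ and $\Delta(u)=\sum_t\Delta_tu^t$. We put
\[
\theta_e:=\theta^{q^e},\qquad \delta(u):=(z_1-u)\cdots(z_n-u).
\]
The Cartier operator is the $\LL$-linear map $\psi$ with $[u^k]\psi(F)=[u^{qk}]F$. It satisfies $\psi(G(u^q)F)=G\,\psi(F)$. We let $\cP_M$ be the $\LL$-span of $u,\dots,u^M$.

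\subsection{Euler Factors and the Trace Formula}
For a prime $f\in A_{+,d}$, let $\tau$ be the linear endomorphism $F(u)\mapsto F(u^q)$ of $\LL[u]/f(u)$. The function $\mu$ is defined by $\sum_i\mu(f^i)Y^i=D_f(Y)^{-1}$, where by \cite[\S2.3 and Prop.~2.4]{Gezmis} the polynomial $D_f$ satisfies
\begin{equation}\label{euler}
f\,D_f(Z^d/f)=\det\Big(\theta-u-\sum_{i=1}^r g_i\,(Z\tau)^i\ \Big|\ \LL[u]/f(u)\Big).
\end{equation}
With $T:=\theta/x$ and $w=y+1$, the series \eqref{Lseries} becomes
\begin{equation}\label{calL}
\cL_w(T):=\prod_f D_f\big(T^{\deg f}f(z_1)\cdots f(z_n)\langle f\rangle^w/f\big)^{-1}.
\end{equation}
Each coefficient of $\cL_w$ is a continuous function of $w\in\ZZ_p$.

Anderson's trace formula (\cite{Anderson}, \cite[Thm.~8.3.10]{BP}) takes the following form on the affine line, when $F$ is identified with the differential $F\,du/u$. For $\Phi\in\Mat_r(\LL[u])$ and all large $M$,
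\[
\prod_f\det\big(1-T\Phi\tau\mid(\LL[u]/f(u))^r\big)^{-1}=\det\big(1-T\psi\Phi^{t}\mid\cP_M^{\,r}\big).
\]
Take for $\Phi$ the companion matrix with first row $(h_1,\dots,h_r)$. Block elimination on both sides gives
\begin{multline}\label{trace}
\prod_f\det\Big(1-\sum_{i=1}^rT^ih_i\tau^i\ \Big|\ \LL[u]/f(u)\Big)^{-1}\\
=\det\Big(1-\sum_{i=1}^rT^i\psi^ih_i\ \Big|\ \cP_M\Big).
\end{multline}

\subsection{The Logarithm}
Write $\log_\phi=\sum_{e\geq0}\lambda_e\tau^e$, with $\lambda_0=1$ and $\lambda_e=0$ for $e<0$. The identity $\log_\phi\phi_\theta=\theta\log_\phi$ says that
\begin{equation}\label{log}
(\theta_e-\theta)\lambda_e+\sum_{i=1}^rg_i(\theta_{e-i})\lambda_{e-i}=0\qquad(e\geq 0).
\end{equation}

\begin{lemma}\label{lognonzero}
If $\theta^q-\theta$ does not divide $g_1$, then $\lambda_e\neq0$ for all $e\geq0$.
\end{lemma}

\begin{proof}
Choose $\alpha\in\FF_q$ with $g_1(\alpha)\neq0$. For $e\geq1$, the polynomial $\theta_e-\theta$ has a simple zero at $\theta=\alpha$. By \eqref{log} and induction, $\lambda_e$ has a pole of order exactly $e$ there.
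\end{proof}

\subsection{Hasse Polynomials}
Put
\[
b:=\Big\lfloor\frac{c+n-1}{q-1}\Big\rfloor,\qquad m_0:=b+r-1 .
\]
For $\beta$ in the span of $u,\dots,u^{m_0}$, define $\beta_0:=\Delta\beta$ and $\beta_i:=\psi(\delta\beta_{i-1})$ for $1\leq i\leq r$. These polynomials are divisible by $u$. Since $c+n\leq(q-1)(b+1)$, induction gives
\begin{equation}\label{degbeta}
\deg\beta_i\leq b+c[r-i].
\end{equation}
We define $H_n\in\FF_q[z_1,\dots,z_n]$ to be the determinant of the linear map that sends $\beta$ to the $m_0$ coefficients
\begin{equation}\label{forms}
[u^k]\beta_r\quad(1\leq k\leq b),\qquad [u^{b+c[i]}]\beta_{r-i}\quad(1\leq i\leq r-1).
\end{equation}
For $n=0$ this reads $H_0=\det(\Delta_{\rho_k-j})_{1\leq k,j\leq m_0}$, where
\begin{equation}\label{rho}
\rho_k=q^rk\quad(1\leq k\leq b),\qquad\rho_{b+i}=q^{r-i}(b+c[i])\quad(1\leq i\leq r-1).
\end{equation}

\begin{lemma}\label{hasse}
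If the polynomial $H_n$ is nonzero, then so is $H_{n+1}$.
\end{lemma}

\begin{proof}
Let $\delta$, $b$ and $m_0$ refer to $n$ variables, and put $t:=1/z_{n+1}$. Up to a power of $t$, we may compute $H_{n+1}$ with $(1-tu)\delta$ in place of $(z_{n+1}-u)\delta$. If $b$ is the same for $n$ and $n+1$, then setting $t=0$ gives $H_n$, and we are done.

Otherwise $c+n=(q-1)(b+1)$. Suppose that $H_{n+1}=0$. Choose a kernel vector $\beta$ whose coefficients are polynomials in $t$, not all divisible by $t$. Then $\deg\beta\leq m_0+1$, $\beta_r=0$, and \eqref{degbeta} holds for $1\leq i\leq r$. In particular $[u^{b+1+c[r-i]}]\beta_i=0$ for these $i$. For $i\geq2$, this coefficient equals $\pm t\,[u^{b+c[r-i+1]}]\beta_{i-1}$. For $i=1$, it is congruent to $\pm\Delta_N[u^{m_0+1}]\beta$ modulo $t$. So the reduction of $\beta$ modulo $t$ has degree at most $m_0$ and is killed by all the forms \eqref{forms}. This contradicts $H_n\neq0$.
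\end{proof}

\begin{example}
Let $r=2$, $c=1$ and $n=0$. Then $H_0=\Delta_{q-1}$, so $\phi_\theta=\theta+\tau+(\theta^q+\theta^{q-1})\tau^2$ is ordinary. If $q=p$ and $y=-2$, then $\sigma(m)=p^m+p^{m-1}-2$.
\end{example}

\section{A Determinant Formula}

In this section $w=\sum w_eq^e$ is a positive integer, and $\nu$ is the least index with $w_\nu\neq0$. Put
\[
\gamma(u)=\sum_s\gamma_su^s:=\delta(u)\prod_{e}(1-\pi^{q^e}u)^{w_e},\qquad X(F):=\psi(\gamma F),
\]
and
\[
P(F):=(u-\theta)F+\sum_{i=1}^rT^iX^i(g_iF).
\]
We also need the rational functions
\[
\eps_e:=\frac{u}{u-\theta_e}=\sum_{t\geq0}\theta_e^{\,t}u^{-t},\qquad \eps:=\sum_{e=0}^\nu\omega_eT^e\eps_e,
\]
where $\omega_e:=\lambda_e\gamma(\theta_0)\cdots\gamma(\theta_{e-1})$. Note that $\omega_0=1$, $\psi(\eps_e)=\eps_{e+1}$ and $\eps_e^+=0$.

\begin{lemma}\label{nopole}
The coefficients of $P(\eps)$ as a polynomial in $T$ lie in $u\LL[u]$. Hence
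\[
P(\eps)=\sum_{e=0}^\nu\omega_eT^eP(\eps_e)^+ .
\]
\end{lemma}

\begin{proof}
We work modulo $u\LL[u]$, which is stable under $X$. For any polynomial $G$ we have $G\eps_e\equiv G(\theta_e)\eps_e$. Therefore
\begin{equation}\label{polar}
P(\eps_e)\equiv(\theta_e-\theta)\eps_e+\sum_{i=1}^rT^ig_i(\theta_e)\gamma(\theta_e)\cdots\gamma(\theta_{e+i-1})\,\eps_{e+i}.
\end{equation}
If $e\leq\nu<e+i$, the term containing $\eps_{e+i}$ vanishes, because $\gamma(\theta_\nu)=0$. For $e\leq\nu$, the coefficient of $\eps_e$ in $P(\eps)$ is $T^e\gamma(\theta_0)\cdots\gamma(\theta_{e-1})$ times the left side of \eqref{log}, so it vanishes too.
\end{proof}

\begin{proposition}\label{detformula}
For all large $M$,
\[
\cL_w(T)=\det\big(P(\eps),P(u),\dots,P(u^{M-1})\big),
\]
where the columns are written in the basis $u,\dots,u^M$. In particular, $\cL_w$ is a polynomial.
\end{proposition}

\begin{proof}
Put $R(u):=\prod_{e=1}^\nu(1-\pi^{q^e}u)$ and $\tilde\gamma:=\gamma\,R(u^q)/R(u)$. We have $R(u^q)=\prod_{e=0}^{\nu-1}(1-\pi^{q^e}u)^q$, and $1-\pi^{q^\nu}u$ divides $\gamma$. Hence $\tilde\gamma$ is a polynomial divisible by $\theta-u$. The $q$-th power map permutes the roots $\alpha$ of a prime $f$, so
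\[
\prod_{f(\alpha)=0}\tilde\gamma(\alpha)=\prod_{f(\alpha)=0}\gamma(\alpha)=f(z_1)\cdots f(z_n)\langle f\rangle^w .
\]
After extending scalars, use the basis of idempotents of $\LL[u]/f(u)$. In it $u$ is diagonal, and $T\tilde\gamma\tau$ is a cyclic shift with weights $T\tilde\gamma(\alpha)$. Replace $Z\tau$ in \eqref{euler} by a cyclic shift with indeterminate weights. Conjugation by a diagonal matrix shows that the determinant depends only on the product of the weights. It follows that \eqref{calL} is the left side of \eqref{trace} for the polynomials
\[
h_i:=(\theta-u)^{-1}g_i(u)\,\tilde\gamma(u)\tilde\gamma(u^q)\cdots\tilde\gamma(u^{q^{i-1}}).
\]
Since $\psi\tilde\gamma=RXR^{-1}$, we have $\psi^ih_i=RX^ig_i(\theta-u)^{-1}R^{-1}$. Thus
\[
\cL_w(T)=\det\big(P\circ(u-\theta)^{-1}\ \big|\ R^{-1}\cP_{M+\nu}\big).
\]

The space $R^{-1}\cP_{M+\nu}$ has the basis $u,\dots,u^M,\eps_1,\dots,\eps_\nu$. Its image under multiplication by $(u-\theta)^{-1}$ has the basis $\eps_0,u,\dots,u^{M-1},\eps_1,\dots,\eps_\nu$. So $\cL_w(T)$ is the determinant of $P$ in these bases, divided by its value at $T=0$. Replacing $\eps_0$ by $\eps$ does not change this determinant. By Lemma \ref{nopole}, the matrix is then block triangular. By \eqref{polar}, the block belonging to $\eps_1,\dots,\eps_\nu$ has determinant $\prod_{e=1}^{\nu}(\theta_e-\theta)$, which does not depend on $T$. The other block is the matrix in the statement. At $T=0$ its columns are $u,\ u^2-\theta u,\ \dots,\ u^M-\theta u^{M-1}$, and its determinant is $1$.
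\end{proof}

\section{Zeros of the $L$-Series}

In \S\S4.1--4.3, we fix an admissible $y$ and put $w=y+1$. Let $\nu$ be the least index with $w_\nu\neq0$, and put $\varpi:=\pi^{q^\nu}$. For $J\geq\nu$, we form $\gamma$, $X$, $P$, $\omega_e$ and $\eps$ with the integer $w^{[J]}:=\sum_{e\leq J}w_eq^e$. The constants $C_1,C_2,C_3$ below may depend on $\phi$, $n$ and $y$, but not on $J$, $M$ or $m$.

\subsection{A Weight Function}
Put $V(s):=S(s-n)$ and $v_s:=V(s)-V(s-1)$. Then $v_s=0$ for $s\leq n$, and $v_{n+1}\leq v_{n+2}\leq\cdots$ are powers of $q$, each occurring at most $q-1$ times. Hence $v_{s+q-1}\geq qv_s$ and $V(s+q-1)\geq qV(s)$ for all $s$. For $l\in\ZZ$, put
\[
U(l):=V\big((q-1)l+1-c\big),\qquad W(l):=\sum_{l'\leq l}U(l').
\]
All these numbers are multiples of $q^\nu$. We have $U(l)=0$ if and only if $l\leq b$. Moreover, $\sigma(m)=W(m)-W(m-r)$, and
\begin{equation}\label{growth}
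U(l+1)\geq qU(l),\qquad\sigma(m+1)\geq q\,\sigma(m).
\end{equation}

\begin{lemma}\label{lacunary}
If $s\geq n$, then $\sum_{i\geq1}V(s-i(q-1))<v_{s+1}$.
\end{lemma}

\begin{proof}
Let $v_{s+1}=q^e$. Then $v_{s+2-q}\leq q^{e-1}$. So the $v_t$ with $t\leq s+1-q$ are at most $q^{e-1}$, and at most $q-2$ of them equal $q^{e-1}$. The smaller ones have sum less than $q^{e-1}$. Hence $V(s-(q-1))<(q-1)q^{e-1}$. The sum in the lemma is at most $q/(q-1)$ times its first term.
\end{proof}

We refer to integers $l$ as \emph{levels}. The \emph{excess} of a step from level $l$ to level $l'$ is
\[
E(l,l'):=V(ql'-l-c)-W(l')+W(l).
\]
We call the step \emph{tight} if its excess is $0$.

\begin{lemma}\label{potential}
Every step has $E(l,l')\geq0$. The steps with $l'=l+1$ are tight. Any other tight step has $V(ql'-l-c)=0$, and either $l,l'\leq b$ or $l=l'=b+1$.
\end{lemma}

\begin{proof}
If $l'=l+1$, then $V(ql'-l-c)=U(l')$ and $E=0$. If $l,l'\leq b$, then $E=V(ql'-l-c)$. If $l>b$ and $l'<l$, then $E\geq U(l)>0$. If $l=l'>b$, then $E=V((q-1)l-c)\geq U(l-1)$, which is positive when $l\geq b+2$. Finally, suppose that $l'>b$ and $l'\geq l+2$. Put $s:=(q-1)l'+1-c$, so that $s>n$. By Lemma \ref{lacunary},
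\[
V(ql'-l-c)\geq V(s)+v_{s+1}>U(l')+W(l'-1)=W(l'),
\]
and so $E>0$.
\end{proof}

The connection with $X$ is the identity
\begin{equation}\label{step}
[u^{l'+c[i-1]}]\,X(u^{l+c[i]})=\gamma_{ql'-l-c}\qquad(i\geq1).
\end{equation}
Thus, when $i$ applications of $X$ remain to be made, we regard $u^{l+c[i]}$ as having level $l$. By \eqref{family}, the monomials of $g_iu^{j-1}$ then have level at most $j-i$.

We shall also use the polynomial
\[
\gamma^\flat=\sum_s\gamma^\flat_su^s:=\gamma\eps_\nu=-\varpi u\,\gamma/(1-\varpi u).
\]
Regard the $z_i$ as indeterminates for the moment. The coefficients of $\gamma$ and $\gamma^\flat$ then lie in $\cO:=\FF_q[z_1,\dots,z_n,\varpi]$, and expanding the products gives the following facts.
\begin{itemize}
\item[(F1)] Both $\gamma_s$ and $\gamma_s^\flat$ are divisible by $\pi^{V(s)}$.
\item[(F2)] If $s>n$ and $J$ is large in terms of $s$, then both quotients in (F1) are congruent modulo $\varpi$ to elements of $\FF_p^\times$.
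\item[(F3)] We have $\gamma\equiv\delta$ and $\gamma^\flat/\varpi\equiv-u\delta$ modulo $\varpi$.
\end{itemize}
For (F2), note that the terms of least order take $u^n$ from $\delta$, and take the remaining powers of $u$ from the factors $1-\pi^{q^e}u$ with $e$ as small as possible. These terms are all equal. Their number is $\binom{w_e}{i}$ or $\binom{w_e-1}{i}$ for some $e$ and $i$, and it is prime to $p$ because $w_e<p$.

\begin{lemma}\label{entries}
Let $k\geq1$.
\begin{itemize}
\item[(a)] For $j\geq2$ and $1\leq i\leq r$, we have
\[
\ord\,[u^k]X^i(g_iu^{j-1})\geq W(k)-W(j-i).
\]
\item[(b)] For $0\leq e\leq\nu$, every coefficient of $[u^k]\,\omega_eP(\eps_e)\in\LL[T]$ has valuation at least $W(k)-C_1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $F\in u\LL[u]$ and $i\geq0$, put
\[
\ord_i(F):=\min_l\big(\ord\,[u^{l+c[i]}]F-W(l)\big).
\]
By \eqref{step}, (F1) and Lemma \ref{potential}, we have $\ord_{i-1}(XF)\geq\ord_i(F)$. Since $\ord_i(g_iu^{j-1})\geq-W(j-i)$, this proves (a).

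For (b), recall that
\[
g_i\eps_e=g_i(\theta_e)\eps_e+(g_i\eps_e)^+,\qquad X\eps_e=\gamma(\theta_e)\eps_{e+1}+(X\eps_e)^+ .
\]
The first expression does not depend on $J$. We have $\ord\gamma(\theta_e)=-nq^e$ for $e<\nu$, and $\gamma(\theta_\nu)=0$. So it suffices to bound $\ord_i((X\eps_e)^+)$ from below for $e\leq\nu$. For $s,t\geq0$ we have $V(s+t)\geq V(s)+(t-n)q^\nu$. Therefore
\[
\ord\,[u^k]X\eps_e=\ord\sum_{t\geq0}\gamma_{qk+t}\theta_e^{\,t}\geq V(qk)-nq^\nu .
\]
Write $k=l+c[i]$. Lemma \ref{potential}, applied to the step from $-c[i+1]$ to $l$, gives $V(qk)\geq W(l)$. Hence $\ord_i((X\eps_e)^+)\geq-nq^\nu$.
\end{proof}

\subsection{The Leading Minors}
Let $B_m$ be the determinant of the coefficients of $u,\dots,u^m$ in the $m$ polynomials
\[
X^r(\Delta\eps_\nu),\ X^r(\Delta u),\ \dots,\ X^r(\Delta u^{m-1}).
\]

\begin{proposition}\label{minor}
Let $m\geq b+r$, and let $J$ be large in terms of $m$. Then there is $\chi_m\in\FF_q^\times$ such that
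\[
B_m\in\varpi^{m_0}\,\pi^{\sigma(1)+\dots+\sigma(m)}\big(\chi_mH_n+\varpi\cO\big).
\]
\end{proposition}

\begin{proof}
Since $u\eps_\nu=u+\theta_\nu\eps_\nu$, the family $u^{j-1}\eps_\nu$ ($1\leq j\leq m$) is obtained from $\eps_\nu,u,\dots,u^{m-1}$ by a unitriangular matrix. Hence
\[
B_m=\det\big([u^k]\,X^{r-1}\psi(\gamma^\flat\Delta u^{j-1})\big)_{1\leq k,j\leq m}.
\]
Put $\iota_j:=1$ for $j\leq m_0$, and $\iota_j:=0$ for $j\geq m_0+1=b+r$. For $1\leq k,j\leq m$ and $l+c[r-1]\geq1$, define
\begin{align*}
Y(k,l)&:=\pi^{W(l)-W(k)}\,[u^k]X^{r-1}(u^{l+c[r-1]}),\\
Z(l,j)&:=\varpi^{-\iota_j}\pi^{W(j-r)-W(l)}\,[u^{l+c[r-1]}]\psi(\gamma^\flat\Delta u^{j-1}).
\end{align*}
Then $B_m=\varpi^{m_0}\pi^{\sigma(1)+\dots+\sigma(m)}\det(YZ)$. We show that $Y$ and $Z$ have entries in $\cO$, and we describe their reductions $\bar Y$ and $\bar Z$ modulo $\varpi$.

\emph{The matrix $Y$.} By \eqref{step}, $Y(k,l)$ is a sum over paths of $r-1$ steps from level $l$ to level $k$. By (F1), the term of a path is divisible by $\pi$ raised to the total excess of its steps. So $Y(k,l)\in\cO$, and only paths made of tight steps contribute to $\bar Y$. Lemma \ref{potential} and (F2) give the following description of column $l$ of $\bar Y$.
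\begin{itemize}
\item If $l\leq b$, it vanishes in the rows $k>m_0$.
\item If $l>b$, it vanishes in the rows $k>l+r-1$. Its entry in row $l+r-1$ lies in $\FF_q^\times$, provided that $l+r-1\leq m$.
\item If $l\geq b+2$, it also vanishes in the rows $k<l+r-1$.
\end{itemize}

\emph{The matrix $Z$.} We have
\[
\varpi^{\iota_j}Z(l,j)=\sum_{l_0\leq j-r}\Delta_{N-(j-r-l_0)}\,\gamma^\flat_{ql-l_0-c}\,\pi^{W(j-r)-W(l)} .
\]
The term indexed by $l_0$ is divisible by $\pi^{W(j-r)-W(l_0)+E(l_0,l)}$. If $V(ql-l_0-c)=0$, then it is divisible by a further factor $\varpi$, because $\varpi$ divides $\gamma^\flat$. By Lemma \ref{potential}, the term is therefore divisible by $\varpi$ unless $l=l_0+1>b$ and $W(l_0)=W(j-r)$. Since $W$ is strictly increasing from level $b$ on, these conditions mean that $l_0=j-r\geq b$ and $l=j-r+1$. Thus $Z(l,j)\in\cO$ for all $j$.

If $j\geq b+r$, then column $j$ of $\bar Z$ has a single nonzero entry. It is in row $j-r+1$, and it lies in $\FF_q^\times$ by (F2). If $j\leq m_0$ and $l\leq b$, then (F3) gives
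\[
\bar Z(l,j)=-[u^{l+c[r-1]}]\beta_1\qquad\text{for }\beta=u^j,
\]
in the notation of \S2.3.

\emph{The product.} The columns $j\geq b+r$ of $\bar Y\bar Z$ are nonzero constant multiples of the columns $l=b+1,\dots,m-r+1$ of $\bar Y$. The columns of $\bar Y$ with $l>m-r+1$ are zero, since such $l$ are at least $b+2$. By column operations we may therefore replace the entry $(k,j)$ of $\bar Y\bar Z$, for each $j\leq m_0$, by
\[
G(k,j):=\sum_{l\leq b}\bar Y(k,l)\bar Z(l,j).
\]
This vanishes for $k>m_0$. The resulting matrix is block triangular, and its block $k,j\geq b+r$ is triangular with diagonal entries in $\FF_q^\times$. It remains to compute $\det(G(k,j))_{k,j\leq m_0}$.

A tight path never returns to the levels $\leq b$ after leaving them. On those levels $W=0$ and $\gamma\equiv\delta$, and by \eqref{degbeta} the $\beta_i$ involve no other levels. So for $k\leq b$ we have $G(k,j)=-[u^k]\beta_r$, where $\beta=u^j$. Now let $k=b+i$ with $1\leq i\leq r-1$. A tight path ending at $k$ is at level $b$ for the last time when $i'$ steps remain, for some $i'\geq i$. It then moves to level $b+1$, stays there for $i'-i$ steps, and climbs to $k$. Hence
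\[
G(b+i,j)=\sum_{i'=i}^{r-1}\alpha_{i,i'}\,[u^{b+c[i']}]\beta_{r-i'},
\]
where the $\alpha_{i,i'}$ do not depend on $j$, and $\alpha_{i,i}\in\FF_q^\times$ by (F2). Comparing with \eqref{forms}, we see that $\det(G(k,j))\in\FF_q^\times H_n$.
\end{proof}

\subsection{The Newton Polygon}

\begin{proof}[Proof of Theorem \ref{zeros}]
Let $m$ be large and put $\kappa:=\sigma(m)/r$. By \eqref{growth}, $\kappa\to\infty$ as $m\to\infty$. Define a valuation on $\LL[T]$ by
\[
v\Big(\sum_Da_DT^D\Big):=\min_D\,(\ord a_D-\kappa D).
\]
The valuation of a column vector is the least valuation of its entries. Choose $J$ and then $M$ large, and apply Proposition \ref{detformula} to $w^{[J]}$. Multiply the entry in row $k$ and column $j$ by $\pi^{W(j)-W(k)}$, which does not change the determinant. We now split each column into pieces. Put
\[
\mu_j:=\min\{0,\ \sigma(j)-r\kappa\},\qquad\sigma_i(j):=W(j)-W(j-i).
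\]

For $j\geq2$, column $j$ comes from
\[
P(u^{j-1})=u^j-\theta u^{j-1}+\sum_{i=1}^rT^iX^i(g_iu^{j-1}).
\]
We call $u^j$ its \emph{unit piece}, the term with $i=r$ its \emph{main piece}, and the other terms its \emph{minor pieces}. After scaling, the unit piece has valuation $0$, and the piece $-\theta u^{j-1}$ has valuation $U(j)-1$. By Lemma \ref{entries}(a), the term indexed by $i$ has valuation at least $\sigma_i(j)-i\kappa$.

We claim that every minor piece has valuation at least $\mu_j+\kappa/4-1$. By \eqref{growth}, we have $\sigma(j)\leq2U(j)$ and $U(j-r+1)\leq U(j)/2$. So for $1\leq i<r$,
\[
\sigma_i(j)-\frac ir\,\sigma(j)=\frac1r\sum_{0\leq s<i\leq t<r}\big(U(j-s)-U(j-t)\big)\geq\frac{U(j)}{2r}\geq\frac{\sigma(j)}{4r}.
\]
It follows that
\[
\sigma_i(j)-i\kappa\geq\frac{i+1/4}{r}\big(\sigma(j)-r\kappa\big)+\frac\kappa4\geq\mu_j+\frac\kappa4 .
\]
In the same way, $U(j)\geq\sigma(j)/(4r)\geq\mu_j+\kappa/4$. This proves the claim.

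The unit and main pieces have valuation at least $\mu_j$. If $j\neq m$, then $|\sigma(j)-r\kappa|\geq r\kappa/2\geq\kappa$ by \eqref{growth}. So the unit piece for $j<m$, and the main piece for $j>m$, have valuation at least $\mu_j+\kappa$.

By Lemma \ref{nopole}, the first column is the sum of the main piece $\omega_\nu T^{\nu+r}X^r(\Delta\eps_\nu)$ and a minor piece of degree at most $\nu+r-1$ in $T$. By Lemma \ref{entries}(b), their valuations are at least $-(\nu+r)\kappa-C_1$ and $-(\nu+r-1)\kappa-C_1$, respectively. Note that $\mu_1=\sigma(1)-r\kappa$.

Expand the determinant by multilinearity in the columns, and put $\Lambda:=-\nu\kappa+\sum_j\mu_j$. By the bounds above, every term has valuation at least $\Lambda+\kappa/4-C_2$, with two exceptions. The exceptional terms use the main piece in the columns $j<m$, the unit piece in the columns $j>m$, and one of these two pieces in column $m$. Thus
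\begin{equation}\label{twoterms}
v\Big(\cL_{w^{[J]}}-\omega_\nu B_{m-1}T^{\nu+r(m-1)}-\omega_\nu B_mT^{\nu+rm}\Big)\geq\Lambda+\frac\kappa4-C_2 .
\end{equation}
By Lemma \ref{lognonzero}, $\omega_\nu\neq0$, and its valuation does not depend on $J$. Since $H_n(z_1,\dots,z_n)$ is a unit, Proposition \ref{minor} shows that both monomials in \eqref{twoterms} have valuation exactly $\Lambda+C_3$, where $C_3=\ord\omega_\nu+m_0q^\nu$. It also shows that $\pi^{-\sigma(m)}B_m/B_{m-1}$ reduces to an element of $\FF_q^\times$.

Take $m$ so large that $\kappa/4-C_2\geq C_3+1$, and let $J\to\infty$. The coefficients of $\cL_{w^{[J]}}$ tend to those of $\cL_w$, and the estimates persist. Hence the Newton polygon of $\cL_w$ has a side of slope $\sigma(m)/r$ that runs exactly from the abscissa $\nu+r(m-1)$ to the abscissa $\nu+rm$. For consecutive $m$ these sides are adjacent, so they account for all but finitely many zeros. Each side gives a factor of $\cL_w$ of degree $r$ over $\LL$. Its roots $T$ have valuation $-\sigma(m)/r$, so $x=\theta/T$ has valuation $\sigma(m)/r-1$.

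Finally, suppose that $p\nmid r$. Substitute $T=(\theta^{1/r})^{\sigma(m)}Z$, and divide by the coefficient of $Z^{\nu+r(m-1)}$. By \eqref{twoterms}, the resulting series has integral coefficients and reduces to
\[
Z^{\nu+r(m-1)}(1+\chi Z^r),\qquad\chi\in\FF_q^\times .
\]
The polynomial $1+\chi Z^r$ has $r$ distinct roots, all of them powers of $\zeta$. By Hensel's lemma, the $r$ zeros are simple and lie in $\LL(\zeta,\theta^{1/r})$.
\end{proof}

Corollary \ref{tate} follows from Lemma \ref{hasse}, since a nonzero polynomial over $\FF_q$ has Gauss norm $1$ and a nonzero element of $\overline{\FF}_q$ is a unit.

\subsection{The Exponent $y=-1$}
At this exponent, which contains the Taelman $L$-value, $w=0$ has no nonzero digit. We use a different argument.

\begin{proposition}\label{minusone}
For every $\phi\in\cD(r,c)$, all but finitely many zeros of $L(\phi^\vee;x,-1)$ have degree at most $r$ over $\Kinf$.
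\end{proposition}

\begin{proof}
Apply Proposition \ref{detformula} with $n=0$ and $w=q^\nu$, so that $\gamma=1-\pi^{q^\nu}u$. In column $j$, the terms involving $X$ have degree at most $(j+N)/q+1$ in $u$. So from some row on, independently of $\nu$, the matrix has diagonal entries $1$ and vanishes to the left of the diagonal. We may therefore fix $M$ independently of $\nu$. Let $\nu\to\infty$. For each fixed $e$, we have $\omega_e\to\lambda_e$ and
\[
P(\eps_e)^+\to u+\sum_{i=1}^rT^i\psi^i\Big(u\,\frac{g_i(u)-g_i(\theta_e)}{u-\theta_e}\Big),
\]
which is a fixed polynomial in $T$, $u$ and $\theta_e$. Expand the determinant along its first column, and write $\cL_0=\sum a_DT^D$. We obtain polynomials $Q_0,\dots,Q_s$ over $K$ such that, for $D\geq s$,
\begin{equation}\label{aD}
a_D=\sum_{j=0}^sQ_j(\theta_{D-j})\lambda_{D-j}.
\end{equation}

Fix $t$ with $t^{q^r-1}=\pi$. Put $t_e:=t^{q^e}$ and $\eta_e:=t_e^{\,N-q^r}\lambda_e$. For $e\geq r$, equation \eqref{log} becomes $\eta_e=\sum_{i=1}^rR_i(t_{e-i})\eta_{e-i}$, with fixed $R_i\in K(Z)$. By \eqref{family}, the order of $R_i$ at $Z=0$ is at least
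\[
(q^r-1)(q^i-c[i]+i-1)+(N-q^r)(q^i-1)=(q-1)(i[r]-r[i]).
\]
This is positive for $i<r$, while $R_r(0)=-\Delta_N$. So the vectors $\boldsymbol\eta_e:=(\eta_e,\dots,\eta_{e+r-1})^t$ satisfy
\[
\boldsymbol\eta_{e+r}=-\Delta_N\,\Gamma(t_e)\,\boldsymbol\eta_e,\qquad\Gamma\in\Mat_r(K(Z)),\quad\Gamma(0)=1 .
\]
The product $\Pi(Z):=\cdots\Gamma(Z^{q^{2r}})\Gamma(Z^{q^r})\Gamma(Z)$ converges near $0$ to an invertible analytic matrix. For large $e$, we have
\[
\Pi(t_{e+r})\boldsymbol\eta_{e+r}=-\Delta_N\Pi(t_e)\boldsymbol\eta_e .
\]
Combining this with \eqref{aD} gives, for large $D$,
\[
a_D=(-\Delta_N)^{\lfloor D/r\rfloor}F_D(t_{D-s}),
\]
where $F_D$ is meromorphic near $0$ and depends only on $D$ modulo $r$.

On each residue class modulo $r$, then, either $a_D=0$ for all large $D$, or $\ord a_D=\varrho\,q^D+O(1)$ for some $\varrho$. We have $\varrho>0$, because $\cL_0$ is entire \cite[Thm.~1.4]{Gezmis}. If $\cL_0$ is a polynomial, there is nothing to prove. Otherwise choose a class with $\varrho$ least. All points $(D,\ord a_D)$ lie above the graph of $\varrho q^D-O(1)$, and those of the chosen class lie within bounded distance of it. The second differences of $\varrho q^D$ tend to infinity. Hence every large $D$ in the chosen class gives a vertex of the Newton polygon, and almost all sides have length at most $r$.
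\end{proof}

\section{The Proportion of Ordinary Drinfeld Modules}

We bound the probability that $H_0$ vanishes by counting kernel vectors. The analogous question for Cartier--Manin matrices of curves is studied in \cite{CEZB} and \cite{GTW}. We need a standard fact about Hankel matrices.

\begin{lemma}\label{hankel}
Let $\ell<m_0\leq N/2$. Consider the sequences $\xi=(\xi_1,\dots,\xi_{N+m_0-1})$ for which the matrix $(\xi_{t+j})_{0\leq t<N,\,1\leq j\leq m_0}$ has rank at most $\ell$. Such a sequence is determined by its first $2\ell$ terms and its last $2\ell$ terms.
\end{lemma}

\begin{proof}
The first $\ell+1$ columns are linearly dependent. So $\xi_1,\dots,\xi_N$ begin an infinite linear recurrent sequence of order at most $\ell$. The difference of two such sequences has order at most $2\ell$, so it vanishes if its first $2\ell$ terms do. By symmetry, the last $2\ell$ terms of $\xi$ determine the last $N$ terms.
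\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
For $c=h(q-1)$ and $n=0$, we have $b=h-1$, $m_0=h+r-2\geq q$, and $N=h(q^r-1)-r+1\geq2m_0$. Also $N+m_0-1=hq^r-2$. By \eqref{rho}, the numbers $\rho_k$ are
\[
q^r,\ 2q^r,\ \dots,\ (h-1)q^r,\qquad hq^r-q^{r-1},\ \dots,\ hq^r-q .
\]
All but the last are multiples of $q^2$ lying strictly between $0$ and $hq^r$.

Fix $\Delta_N\neq0$, and choose $\Delta_0,\dots,\Delta_{N-1}\in\FF_q$ uniformly at random. Let $\Xi$ be the space of sequences $(\xi_1,\dots,\xi_{N+m_0-1})$ over $\FF_q$ supported on the $\rho_k$. For $\xi\in\Xi$, let $\ell(\xi)$ be the rank of the matrix in Lemma \ref{hankel}.

For a fixed $\beta\in\FF_q^{m_0}$, the condition that $(\Delta_{\rho_k-j})$ kills $\beta$ is a system of $m_0$ affine equations in $\Delta_0,\dots,\Delta_{N-1}$. The linear relations among their homogeneous parts are the $\xi\in\Xi$ whose Hankel matrix kills $\beta$. So the system holds with probability at most $q^{-m_0}$ times the number of such $\xi$. Summing over $\beta\neq0$, we find that the expected number of nonzero kernel vectors is at most
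\begin{equation}\label{moment}
q^{-m_0}\sum_{\xi\in\Xi}\big(q^{m_0-\ell(\xi)}-1\big)\leq1+\sum_{\xi\neq0,\ \ell(\xi)<m_0}q^{-\ell(\xi)} .
\end{equation}

For $t\geq0$, let $\Xi_t$ consist of the $\xi\in\Xi$ with $\ell(\xi)<m_0$ and $\lfloor(2\ell(\xi)+1)/q^2\rfloor=t$. Let $\ell$ be the largest rank occurring in $\Xi_t$. An index $\rho$ is among the first or last $2\ell$ indices only if $\rho\leq2\ell$ or $hq^r-\rho\leq2\ell+1$. This holds for at most $2t+1$ of the $\rho_k$. By Lemma \ref{hankel}, $\#\Xi_t\leq q^{2t+1}$.

The nonzero sequences supported at $hq^r-q$ have rank $q-1$, so they lie in $\Xi_0$. Together with $0$ they exhaust it. If $t\geq1$ and $\xi\in\Xi_t$, then $\ell(\xi)\geq(tq^2-1)/2\geq4t$. Hence \eqref{moment} is at most
\[
1+\frac{q-1}{q^{q-1}}+\sum_{t\geq1}q^{1-2t}\leq1+\frac{q-1}{q^2}+\frac{q}{q^2-1}\leq1+\frac2q .
\]
If $H_0=0$, then there are at least $q-1$ nonzero kernel vectors. So $H_0$ vanishes with probability at most $(q+2)/(q(q-1))$. The polynomial $g_1$ is independent of $\Delta$, and it is divisible by $\theta^q-\theta$ with probability $q^{-q}$.
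\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Among the tuples $(g_1,\dots,g_r)$ with $\deg g_i\leq h(p^i-1)$, those in $\cD(r,h(p-1))$ make up the proportion $(1-1/p)\,p^{-r(r-1)/2}$. The bound in Theorem \ref{density} is positive for $p\geq3$ and does not depend on $h$. So it suffices to prove (a) and (b) for ordinary $\phi$.

If $y\in\ZZ_{\geq0}$, there are only finitely many zeros, by Proposition \ref{detformula}. Every other $y\neq-1$ is admissible, and Theorem \ref{zeros} applies with $n=0$ and $\LL=\Kinf$. This proves (a). Each zero is algebraic over $\Kinf$, so (b) follows for $y\neq-1$. For $y=-1$ we use Proposition \ref{minusone}. An extension of $\Kinf$ of degree less than $p$ is separable and tamely ramified, and there are only finitely many such extensions.
\end{proof}

\begin{remark}
In Theorem \ref{zeros} the zeros come in groups of $r$ with the same absolute value. So when $p\nmid r$, the stronger form of Goss's conjecture \cite[Conj.~5]{Goss}, which asks that almost all zeros be determined by their absolute values, fails at every admissible exponent. Goss had found counterexamples to that form at specially constructed exponents \cite{Goss2}.
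\end{remark}

\begin{remark}
We have not proved Goss's conjecture for all Drinfeld modules. Our argument does not cover non-ordinary modules, degrees outside \eqref{family}, or the $v$-adic series. When $q\neq p$, it requires the digits of $y+1$ to be less than $p$. When $p\mid r$, it bounds the degrees of the zeros but does not show that they generate a finite extension.
\end{remark}

\end{document}
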